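# A short proof of existence for the stochastic thin-film equation in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauerbrey proved that the two-dimensional stochastic thin-film equation with quadratic mobility and Stratonovich gradient noise has a nonnegative martingale solution for every nonnegative initial law on $H^1$. We give a short, self-contained proof. The solution is a single limit in law of finite-dimensional SDEs, obtained by adding a penalty on the negative part to a Galerkin scheme. No existence theorem for a PDE or SPDE is used. The same proof needs no symmetry of the noise and also covers dimension three.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\le 3$, let $T\in(0,\infty)$, and put $Q=(0,T)\times\mathbb T^d$. Unmarked integrals and function spaces are over $\mathbb T^d$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Consider
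$$
du=-\operatorname{div}(u^2\nabla\Delta u)\,dt+\sum_{l\ge1}L_lu\circ dW^l,\qquad L_lv=\operatorname{div}(\sigma_lv),
$$
where the vector fields $\sigma_l\in C^3(\mathbb T^d;\mathbb R^d)$ satisfy
$$
\sum_l\kappa_l<\infty,\qquad \kappa_l:=\|\sigma_l\|_{C^2}^2+\|\sigma_l\|_{C^0}\|\sigma_l\|_{C^3}.\tag{1}
$$
As in [DGG, S], the flux $v^2\nabla\Delta v$ is tested against a vector field $\eta$ by means of
$$
\mathcal J(v;\eta)=\int\Big(|\nabla v|^2\nabla v\cdot\eta+v|\nabla v|^2\operatorname{div}\eta+2v\,\nabla v\cdot D\eta\,\nabla v+v^2\nabla v\cdot\nabla\operatorname{div}\eta\Big).
$$

**Theorem 1.** *Assume (1), and let $\mu$ be a probability measure on $H^1$ concentrated on nonnegative functions. There exist*

- *a filtered probability space satisfying the usual conditions, with independent $(\mathcal F_t)$-Brownian motions $W^l$;*
- *an adapted, weakly continuous $H^1$-valued process $u\ge0$ with $u(0)\sim\mu$ and paths in $L^3(0,T;W^{1,3})$;*
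- *a random vector field $J$ on $Q$,*

*such that the following hold for all $p\in(0,\infty)$, all $\alpha\in(-1,0)$, and all $q\in(2,\infty)$ with $q\ge d$.*

**(a)** *For each $t$, $J|_{[0,t]}$ is an $\mathcal F_t$-measurable random variable in $L^2(0,t;L^{q'})$. Almost surely,*
$$
\int_QJ\cdot\eta=\int_0^T\mathcal J(u;\eta)\,dt\qquad\text{for all }\eta\in L^\infty(0,T;W^{2,\infty}).
$$

**(b)** *For each $\varphi\in W^{1,q}$, almost surely, for all $t\in[0,T]$,*
$$
\langle u(t)-u(0),\varphi\rangle=\int_0^t\Big(\langle J,\nabla\varphi\rangle+\frac12\sum_l\langle L_l^2u,\varphi\rangle\Big)ds+\sum_l\int_0^t\langle L_lu,\varphi\rangle\,dW^l .
$$

**(c)** *With constants that also depend on $T$ and $\sum_l\kappa_l$,*
$$
\mathbb E\sup_{t\le T}\|u(t)\|_{H^1}^p\le C_p\int\|v\|_{H^1}^p\,\mu(dv),\qquad
\mathbb E\|J\|_{L^2(0,T;L^{q'})}^{p/2}\le C_{p,q}\int\|v\|_{H^1}^p\,\mu(dv).
$$

**(d)** *Almost surely, $u^{(\alpha+3)/2}\in L^2(0,T;H^2)$ and $u^{(\alpha+3)/4}\in L^4(0,T;W^{1,4})$.*

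No moment of $\mu$ is assumed finite.

Theorem 1 contains Sauerbrey's theorem [S, Theorem 1.3]. There $d=2$ and $\sigma_l=\lambda_l\psi_l$, where $(\lambda_l)\in\ell^2$ and the $\psi_l$ are trigonometric basis fields normalized in $H^2$. Such a field of frequency $k$ has $\|\psi_l\|_{C^j}\le C(1+|k|)^{j-2}$ for $j\le3$, so $\kappa_l\le C\lambda_l^2$ and (1) holds. In [S], three of the integrals in $\mathcal J$ are restricted to $\{u>0\}$. This makes no difference, since $u\ge0$ and $\nabla u=0$ a.e. on $\{u=0\}$.

### 1.2. Previous results

The deterministic theory rests on the energy and entropy estimates of Bernis and Friedman [BF] and on the $\alpha$-entropy estimates of [BBD, BP]. Dal Passo, Garcke and Grün [DGG] extended the latter to dimensions two and three, building on [G].

For the stochastic equation in one dimension, Fischer and Grün [FG] constructed solutions in the presence of a singular interface potential. Gess and Gnann [GG] treated Stratonovich noise without a potential; see also [DGGG, GK]. In two dimensions, Metzger and Grün [MG] proved existence with a singular potential. Sauerbrey [S] proved it without one, allowing initial data without full support. Local well-posedness for strictly positive data holds in every dimension [AS]. A recent overview is [GOS, §2.7].

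The only earlier proof of Sauerbrey's theorem that we know is the original one. It alternates the deterministic flow with a viscous stochastic transport equation. Its deterministic input is the existence theorem of [DGG], which takes two limits starting from the solutions of [G]. It then uses a measurable selection of those solutions, well-posedness and a maximum principle for linear SPDEs, and infinite-dimensional Itô formulas. Two more limits follow, each by the Skorokhod–Jakubowski theorem.

### 1.3. What is new

We replace this whole construction, including its deterministic input, by one SDE, two applications of the finite-dimensional Itô formula, and one limit. There are two main ideas.

1. **The approximations may change sign.** The $\alpha$-entropy estimate needs a nonnegative concave weight, and on all of $\mathbb R$ such a weight is constant. This is why nonnegative approximations are normally constructed first. We instead add a large penalty on the negative part. The penalty's contribution to the *energy* estimate controls the failure of concavity. Its contribution to the *entropy* estimate then shows that it vanishes in the limit.

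2. **Compactness comes from the 3-Laplacian.** The entropy estimate for $\alpha=-1/3$ bounds $\operatorname{div}(|\nabla u|\nabla u)$ in $L^{4/3}(Q)$, with no degenerate weight. Monotonicity then gives compactness in $L^3(0,T;W^{1,3})$, where the flux is continuous. No separate analysis near $\{u=0\}$ is needed.

The result is also stronger than [S]. It drops the symmetry assumption on $(\lambda_l)$, allows general fields $\sigma_l$, gives one solution for all $\alpha$ and $q$, and includes $d=3$.

Several ingredients are borrowed. Galerkin schemes with mobility $u^2+\varepsilon^2$ are of the type used in [DGGG]. Nonnegativity is imposed as a constraint in the finite element method of [BBG], and penalization is standard for reflected equations [NP]. The identities (3) and (4) below belong to the deterministic theory [DGG]. The cancellation in (5) is classical for degenerate SPDEs [GGK]. Obtaining convergence of gradients from monotonicity is a familiar device [BM], as is passing to the limit in stochastic integrals through Riemann sums [KP]. We prove all that we need from these sources.

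### 1.4. Conventions

We write $s^\pm=\max(\pm s,0)$ and use the equivalent norm $\|v\|_{H^1}^2=(\int v)^2+\|\nabla v\|_2^2$, which dominates $\|v\|_2^2$. Constants $C$, and those implicit in $\lesssim$, may depend on $T$, on $\sum_l\kappa_l$ and on fixed exponents. They never depend on $\varepsilon$ or on the initial datum.

We use textbook probability and functional analysis, and the following Sobolev, interpolation and Agmon inequalities for $d\le3$:
$$
\|f\|_{H^{-2}}\lesssim\|f\|_1,\qquad\|f\|_4\lesssim\|f\|_{H^{3/4}},\qquad
\|f\|_{H^2}^2\lesssim\|f\|_{H^1}\|f\|_{H^3},\qquad\|f\|_\infty^2\lesssim\|f\|_{H^1}\|f\|_{H^2}.\tag{2}
$$

## 2. Integrations by parts

**Lemma 2.** *Let $v$, $\eta$ and $h:\mathbb R\to\mathbb R$ be smooth. Then*
$$
\int v^2\nabla\Delta v\cdot\eta=\mathcal J(v;\eta),\tag{3}
$$
$$
\int h(v)\nabla v\cdot\nabla\Delta v=-\frac13\int\Big(h(v)(\Delta v)^2+2h(v)|D^2v|^2-h''(v)|\nabla v|^4\Big),\tag{4}
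$$
$$
|\langle\nabla v,\nabla L_lv\rangle|\lesssim\kappa_l^{1/2}\|v\|_{H^1}^2,\qquad
\big|\langle\nabla v,\nabla L_l^2v\rangle+\|\nabla L_lv\|_2^2\big|\lesssim\kappa_l\|v\|_{H^1}^2.\tag{5}
$$

*Proof.* The left side of (3) equals $\int\nabla v\cdot\nabla\operatorname{div}(v^2\eta)$. On expanding, the only term with second derivatives of $v$ is
$$
\int v\,\eta\cdot\nabla|\nabla v|^2=-\int|\nabla v|^2\operatorname{div}(v\eta).
$$
Collecting terms gives (3).

For (4), put $R_1=\int h'(v)|\nabla v|^2\Delta v$ and $R_2=\int h'(v)\nabla v\cdot D^2v\,\nabla v$. The divergences of $h'(v)|\nabla v|^2\nabla v$ and of $h(v)(\Delta v\,\nabla v-D^2v\,\nabla v)$ integrate to zero, so
$$
R_1+2R_2=-\int h''(v)|\nabla v|^4,\qquad R_1-R_2=\int h(v)\big(|D^2v|^2-(\Delta v)^2\big).
$$
The left side of (4) is $-\int h(v)(\Delta v)^2-R_1$. Solving for $R_1$ gives (4).

For (5), drop the index $l$ and write $Uv=(v,\nabla v)$. The product rule gives $U(Lv)=(\sigma\cdot\nabla)Uv+B\,Uv$, with a matrix field $B$ satisfying $\|B\|_{C^j}\lesssim\|\sigma\|_{C^{j+2}}$ for $j=0,1$. For a symmetric matrix field $A$, put $[v,w]_A=\int Uv\cdot A\,Uw$. If $A\in C^1$ and $v,w\in C^2$, one integration by parts gives
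$$
[Lv,w]_A+[v,Lw]_A=[v,w]_{A'},\qquad A':=AB+B^{\mathsf T}A-\sum_i\partial_i(\sigma^iA).
$$
Take $A=\operatorname{diag}(0,1,\dots,1)$. Then
$$
2\langle\nabla v,\nabla Lv\rangle=[v,v]_{A'},\qquad
\langle\nabla v,\nabla L^2v\rangle+\|\nabla Lv\|_2^2=[v,Lv]_{A'}=\tfrac12[v,v]_{A''}.
$$
Finally, $\|A'\|_{C^j}\lesssim\|\sigma\|_{C^{j+2}}$ for $j=0,1$, and hence $\|A''\|_{C^0}\lesssim\|\sigma\|_{C^2}^2+\|\sigma\|_{C^0}\|\sigma\|_{C^3}$. ∎

## 3. The approximation and its energy

For $\varepsilon\in\{1,\frac12,\frac13,\dots\}$ set
$$
m(s)=s^2+\varepsilon^2,\qquad K=\varepsilon^{-14},\qquad N=\varepsilon^{-19}.
$$
The two exponents are chosen just large enough to absorb the errors in Section 4.

Let $V$ be the space of real trigonometric polynomials of degree at most $N$ in each variable. Let $P$ be the $L^2$-orthogonal projection onto $V$; it commutes with derivatives. Our approximation is the following SDE in $V$:
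$$
\begin{gathered}
du=PF(u)\,dt+\sum_lPL_lu\,dW^l,\qquad u(0)=u_0^\varepsilon,\\
F(u)=-\operatorname{div}\big(m(u)\nabla\Delta u\big)+K\Big(u^--\int u^-\Big)+\frac12\sum_lL_l^2u .
\end{gathered}\tag{6}
$$
Here $0\le u_0\in H^1$, and $u_0^\varepsilon\in V$ is its convolution with the product Fejér kernel of degree $N$. Thus $u_0^\varepsilon$ is nonnegative, has the same mean as $u_0$, satisfies $\|u_0^\varepsilon\|_{H^1}\le\|u_0\|_{H^1}$, and converges to $u_0$ in $H^1$.

The drift in (6) is locally Lipschitz on $V$, and the diffusion coefficient is a bounded linear map $V\to\ell^2(V)$. So there is a unique strong solution up to a possible explosion time. All coefficients have mean zero, so $\int u(t)=\int u_0$.

In Sections 3 and 4, $u_0$ is deterministic and $u$ denotes this solution. Define
$$
\mathcal D=\int m(u)|\nabla\Delta u|^2+K\|\nabla u^-\|_2^2,\qquad
Z_\varepsilon=\sup_{t\le T}\|u(t)\|_{H^1}^2+\int_0^T\mathcal D\,dt .
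$$

**Lemma 3.** *The solution does not explode, and $\mathbb EZ_\varepsilon^r\le C_r\|u_0\|_{H^1}^{2r}$ for every $r>0$.*

*Proof.* Since $\Delta u\in V$,
$$
\langle\nabla u,\nabla PF(u)\rangle=-\langle\Delta u,F(u)\rangle=-\mathcal D+\frac12\sum_l\langle\nabla u,\nabla L_l^2u\rangle .
$$
Also $\|\nabla PL_lu\|_2\le\|\nabla L_lu\|_2$. Itô's formula, conservation of mass and (5) therefore give
$$
d\|u\|_{H^1}^2+2\mathcal D\,dt\le C\|u\|_{H^1}^2\,dt+dM,\qquad d\langle M\rangle\le C\|u\|_{H^1}^4\,dt,
$$
where $dM=2\sum_l\langle\nabla u,\nabla L_lu\rangle\,dW^l$.

Let $\tau$ be the first time at which $\|u\|_{H^1}\ge R$. Define $Z(t)$ like $Z_\varepsilon$, with $t\wedge\tau$ in place of $T$; this is a bounded process. For $r\ge2$, the Burkholder–Davis–Gundy and Hölder inequalities give
$$
\mathbb EZ(t)^r\le C_r\|u_0\|_{H^1}^{2r}+C_r\int_0^t\mathbb EZ(s)^r\,ds .
$$
Apply Gronwall's lemma and let $R\to\infty$. This excludes explosion and proves the bound for $r\ge2$. Jensen's inequality gives it for $r<2$. ∎

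## 4. The entropy estimate

Fix a smooth nondecreasing function $\rho_1$ with $\rho_1(s)=\frac12$ for $s\le-1$ and $\rho_1(s)=1+s$ for $s\ge0$. Put $\rho(s)=\varepsilon\rho_1(s/\varepsilon)$. Then $\rho(s)=s+\varepsilon$ for $s\ge0$, and on all of $\mathbb R$,
$$
\rho\ge\varepsilon/2,\qquad 0\le\rho(s)-s^+\le\varepsilon,\qquad|\rho'|+|\rho\rho''|\le C.\tag{7}
$$
For $\beta\in(0,1)$, which plays the role of $\alpha+1$, define
$$
Y_{\beta,\varepsilon}=\int_Q\Big(\rho(u)^\beta|D^2u|^2+\rho(u)^{\beta-2}|\nabla u|^4\Big),\qquad
\Pi_\varepsilon=K\int_Qu^- .
$$

**Lemma 4.** *For every $\beta\in(0,1)$ we have $\mathbb EY_{\beta,\varepsilon}\le C_\beta(1+\|u_0\|_{H^1}^4)$. Moreover, $\Pi_\varepsilon\to0$ in probability as $\varepsilon\to0$.*

*Proof.* Let $h=\rho^\beta$, and define $G\ge0$ by $G''=h/m$ and $G(1)=G'(1)=0$. By (7) and the scaling $G''(\varepsilon s)=\varepsilon^{\beta-2}\rho_1(s)^\beta/(1+s^2)$,
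$$
0<G''(s)\le2(|s|+\varepsilon)^{\beta-2}\le2\varepsilon^{-2},\qquad|G'''|\lesssim\varepsilon^{-3}.\tag{8}
$$
Integrating $G''(s)\le2s^{\beta-2}$ twice gives $G(s)\lesssim1+s$ for $s\ge0$. Hence $\int G(u_0^\varepsilon)\lesssim1+\|u_0\|_{H^1}$.

Itô's formula in $V$ reads
$$
d\int G(u)=(I_1+I_2+I_3+I_4)\,dt+\sum_l\langle G'(u),PL_lu\rangle\,dW^l,\tag{9}
$$
where
$$
\begin{aligned}
I_1&=\int h(u)\nabla u\cdot\nabla\Delta u,\\
I_2&=K\Big\langle G'(u),\,u^--\int u^-\Big\rangle,\\
I_3&=\frac12\sum_l\int\Big(G'(u)L_l^2u+G''(u)(L_lu)^2\Big),\\
I_4&=\langle(P-1)G'(u),F(u)\rangle+\frac12\sum_l\int G''(u)\big((PL_lu)^2-(L_lu)^2\big).
\end{aligned}
$$
For fixed $\varepsilon$, the function $G'$ is bounded by (8). So the stochastic integral has mean zero by Lemma 3.

To measure the errors, put
$$
a=1+\|u\|_{H^1},\qquad b=\varepsilon^{-1}\big(a+\sqrt{\mathcal D}\big),\qquad\mathcal R=\varepsilon^2a^2b^2=a^2\big(a+\sqrt{\mathcal D}\big)^2 .
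$$
Every error will be bounded by $C\mathcal R$. This suffices because, by Lemma 3,
$$
\mathbb E\int_0^T\mathcal R\,dt\lesssim\mathbb E(1+Z_\varepsilon)^2\lesssim1+\|u_0\|_{H^1}^4 .
$$
We have $1\le a\le b$. Since $m\ge\varepsilon^2$, we also have $\|u\|_{H^3}\lesssim b$. Thus (2) gives
$$
\|u\|_{H^2}\lesssim a^{1/2}b^{1/2},\qquad\|u\|_\infty\lesssim a^{3/4}b^{1/4},\qquad\|\nabla u\|_\infty\lesssim a^{1/4}b^{3/4}.\tag{10}
$$

*The thin-film term.* On $[0,\infty)$ we have $h''=-\beta(1-\beta)\rho^{\beta-2}$. Everywhere, (7) gives $|h''|\lesssim\rho^{\beta-2}\lesssim\varepsilon^{-2}$. Hence (4) yields
$$
I_1\le-\frac{\beta(1-\beta)}3\int\Big(\rho(u)^\beta|D^2u|^2+\rho(u)^{\beta-2}|\nabla u|^4\Big)+C\varepsilon^{-2}\int_{\{u<0\}}|\nabla u|^4 .
$$
The penalty controls the last term. Indeed, $\|\nabla u^-\|_2$ is at most $a$, and also at most $(\mathcal D/K)^{1/2}\le\varepsilon^8b$. Therefore
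$$
\varepsilon^{-2}\int_{\{u<0\}}|\nabla u|^4\le\varepsilon^{-2}\|\nabla u\|_\infty^2\|\nabla u^-\|_2^2
\lesssim\varepsilon^{-2}\cdot a^{1/2}b^{3/2}\cdot a^{3/2}(\varepsilon^8b)^{1/2}=\mathcal R .
$$

*The penalty term.* Write it as a covariance:
$$
I_2=\frac K2\iint\big(G'(u(x))-G'(u(y))\big)\big(u^-(x)-u^-(y)\big)\,dx\,dy .
$$
The integrand is nonpositive, because $G'$ is increasing and $s\mapsto s^-$ is nonincreasing. Keep only the pairs for which one value of $u$ is negative and the other is at least $\varepsilon$. On $[0,\varepsilon]$ we have $G''\ge\frac12\varepsilon^{\beta-2}$, so $G'(\varepsilon)-G'(0)\ge\frac12\varepsilon^{\beta-1}$. This gives
$$
I_2\le-\tfrac12\varepsilon^{\beta-1}\,\theta K\|u^-\|_1,\qquad\theta(t):=\big|\{x:u(t,x)\ge\varepsilon\}\big| .
$$

*The noise term.* Put $c_l=\operatorname{div}\sigma_l$ and $\zeta(s)=\int_0^srG''(r)\,dr$. Since $L_lu=\sigma_l\cdot\nabla u+c_lu$, two integrations by parts give
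$$
2I_3=\sum_l\int G''(u)\,c_lu\,L_lu=\sum_l\int\Big(c_l^2u^2G''(u)-\zeta(u)\operatorname{div}(c_l\sigma_l)\Big).
$$
By (8), $s^2G''(s)+|\zeta(s)|\lesssim|s|^\beta$. So $|I_3|\lesssim a\le\mathcal R$.

*The projection error.* By (8) and (10),
$$
\|\Delta (G'(u))\|_2\lesssim\varepsilon^{-2}\|\Delta u\|_2+\varepsilon^{-3}\|\nabla u\|_\infty\|\nabla u\|_2\lesssim\varepsilon^{-3}a^{5/4}b^{3/4},
$$
$$
\|F(u)\|_{H^{-1}}\lesssim(1+\|u\|_\infty)\sqrt{\mathcal D}+Ka\lesssim Ka^{3/4}b^{5/4}.
$$
We also have $\|(1-P)f\|_{H^1}\lesssim N^{-1}\|\Delta f\|_2$, and
$$
\big\|(PL_lu)^2-(L_lu)^2\big\|_1\le2\|(1-P)L_lu\|_2\|L_lu\|_2\lesssim N^{-1}\kappa_l\|u\|_{H^2}^2 .
$$
Since $N^{-1}\varepsilon^{-3}K=\varepsilon^2$, it follows that
$$
|I_4|\lesssim N^{-1}\big(\varepsilon^{-3}Ka^2b^2+\varepsilon^{-2}ab\big)\lesssim\mathcal R .
$$

*Conclusion.* Integrate (9) over $[0,T]$, take expectations, and use $G\ge0$:
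$$
\mathbb EY_{\beta,\varepsilon}+\varepsilon^{\beta-1}\,\mathbb E\int_0^T\theta K\|u^-\|_1\,dt\lesssim1+\|u_0\|_{H^1}^4.\tag{11}
$$
This proves the first assertion.

For the second, let $\bar u=\int u_0$. If $\bar u=0$, then $u_0=0$, so $u\equiv0$ and $\Pi_\varepsilon=0$. Otherwise, conservation of mass gives $\bar u\le\varepsilon+\theta^{1/2}\|u\|_2$. For $\varepsilon\le\bar u/2$ this implies $\theta\ge\bar u^2/(4Z_\varepsilon)$ at all times, and so
$$
\Pi_\varepsilon\le\frac{4Z_\varepsilon}{\bar u^2}\int_0^T\theta K\|u^-\|_1\,dt .
$$
The factor $Z_\varepsilon$ is bounded in probability by Lemma 3. The integral has expectation $O(\varepsilon^{1-\beta})$ by (11). Hence $\Pi_\varepsilon\to0$ in probability. ∎

## 5. Tightness

Now let $u_0\sim\mu$ be independent of $W=(W^l)$, and write $u_\varepsilon$ for the solution of (6). Conditionally on $u_0$, Lemmas 3 and 4 apply.

If a sequence of random variables is bounded in probability for each fixed $u_0$, then it is so for $u_0\sim\mu$, by dominated convergence. The same holds for convergence to zero in probability. Therefore, without any moment assumption on $\mu$,
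$$
Z_\varepsilon\text{ and }Y_{\beta,\varepsilon}\text{ are bounded in probability},\qquad\Pi_\varepsilon\to0\text{ in probability}.\tag{12}
$$
Integrating the bound of Lemma 3 also gives
$$
\mathbb EZ_\varepsilon^{p/2}\le C_p\int\|v\|_{H^1}^p\,\mu(dv).\tag{13}
$$

**Lemma 5.** *The laws of $u_\varepsilon$ are tight on the separable Banach space*
$$
X=C([0,T];L^4)\cap L^3(0,T;W^{1,3}).
$$

*Proof. Step 1: tightness in $C([0,T];H^{-4})$.* Write $u_\varepsilon=y_\varepsilon+z_\varepsilon$, where $z_\varepsilon(t)=K\int_0^tP(u_\varepsilon^--\int u_\varepsilon^-)\,ds$. By (2) and (12), $\sup_t\|z_\varepsilon(t)\|_{H^{-2}}\lesssim\Pi_\varepsilon\to0$ in probability.

With $a$ and $\mathcal D$ as above, $\|m(u_\varepsilon)\nabla\Delta u_\varepsilon\|_1\le a\sqrt{\mathcal D}$. So the drift of $y_\varepsilon$ has $H^{-3}$ norm at most $Ca(1+\sqrt{\mathcal D})$. Its diffusion coefficients satisfy $\sum_l\|PL_lu_\varepsilon\|_2^2\lesssim a^2$. The Cauchy–Schwarz and Burkholder–Davis–Gundy inequalities give, for fixed $u_0$,
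$$
\mathbb E\|y_\varepsilon(t)-y_\varepsilon(s)\|_{H^{-3}}^4\lesssim|t-s|^2\,\mathbb E(1+Z_\varepsilon)^4\lesssim|t-s|^2\big(1+\|u_0\|_{H^1}^8\big).
$$
By Kolmogorov's criterion, $y_\varepsilon$ is bounded in probability in $C^{1/8}([0,T];H^{-3})$ for fixed $u_0$, and hence for $u_0\sim\mu$. This space embeds compactly into $C([0,T];H^{-4})$. Thus both $y_\varepsilon$ and $z_\varepsilon$ are tight in the latter space, and so is their sum.

*Step 2: the 3-Laplacian.* Put $\Delta_3v=\operatorname{div}(|\nabla v|\nabla v)$. Pointwise,
$$
|\Delta_3v|^{4/3}\lesssim\big(|D^2v|\,|\nabla v|\big)^{4/3}=\big(\rho(v)^{2/3}|D^2v|^2\big)^{2/3}\big(\rho(v)^{-4/3}|\nabla v|^4\big)^{1/3}.
$$
Hence $\int_Q|\Delta_3u_\varepsilon|^{4/3}\lesssim Y_{2/3,\varepsilon}$.

Let $\delta>0$. By Step 1 and (12), there are a compact set $\mathcal K\subset C([0,T];H^{-4})$ and a number $R$ such that each $u_\varepsilon$ lies, with probability at least $1-\delta$, in
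$$
\Big\{v\in\mathcal K\cap C([0,T];C^2):\ \sup_t\|v(t)\|_{H^1}\le R,\ \ \|\Delta_3v\|_{L^{4/3}(Q)}\le R\Big\}.
$$
It remains to show that this set is relatively compact in $X$.

Any sequence in it has a subsequence $(v_j)$ that is Cauchy in $C([0,T];H^{-4})$. By interpolation with the $H^1$ bound, it is Cauchy in $C([0,T];H^{3/4})$, and hence in $C([0,T];L^4)$. For $\xi,\xi'\in\mathbb R^d$,
$$
2\big(|\xi|\xi-|\xi'|\xi'\big)\cdot(\xi-\xi')=(|\xi|+|\xi'|)\big(|\xi-\xi'|^2+(|\xi|-|\xi'|)^2\big)\ge|\xi-\xi'|^3 .
$$
Integration by parts therefore gives
$$
\int_Q|\nabla v_j-\nabla v_k|^3\le-2\int_Q(\Delta_3v_j-\Delta_3v_k)(v_j-v_k)\le4R\,\|v_j-v_k\|_{L^4(Q)} .
$$
So $(v_j)$ is Cauchy in $X$. ∎

## 6. Proof of Theorem 1

By Lemma 5 and Prokhorov's theorem, a subsequence of $(u_\varepsilon,W)$ converges in law in $X\times C([0,T])^{\mathbb N}$. Denote the limit, defined on a new probability space, by $(u,W)$. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the restrictions $(u,W)|_{[0,t]}$, taken in the corresponding spaces over $[0,t]$.

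For each $t$, the increments $(W_s-W_t)_{s\ge t}$ are independent of $(u_\varepsilon,W)|_{[0,t]}$. Independence is preserved by joint convergence in law. So the limiting $W^l$ are independent Brownian motions for the generated filtration, and hence for its usual augmentation.

We use the portmanteau theorem in the following form.

> **(P)** Let $\xi_\varepsilon\to\xi$ in law in a metric space, and let $\Phi$ be lower semicontinuous with values in $[0,\infty]$. Then $\mathbb E\Phi(\xi)\le\liminf\mathbb E\Phi(\xi_\varepsilon)$. If $\Phi(\xi_\varepsilon)$ is bounded in probability, then $\Phi(\xi)<\infty$ almost surely.

The second statement follows by applying the first to $\mathbf 1_{\{\Phi>R\}}$.

**Sign, energy and initial law.** Since $\int_Qu_\varepsilon^-\le\Pi_\varepsilon\to0$ in probability, we have $\int_Qu^-=0$ almost surely. By continuity in $L^4$, almost surely $u(t)\ge0$ for all $t$.

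The functional $v\mapsto\sup_t\|v(t)\|_{H^1}$ is lower semicontinuous on $X$. By (P), (12) and (13), it is almost surely finite at $u$, and the first bound in (c) holds. Set $u=0$ on the exceptional null set. The paths of $u$ are then bounded in $H^1$ and continuous in $L^4$, hence weakly continuous in $H^1$.

The Fourier coefficients generate the Borel $\sigma$-algebra of $H^1$. So $u$ is adapted as an $H^1$-valued process, and $u_0^\varepsilon\to u_0$ implies $u(0)\sim\mu$.

**The flux.** For smooth $\eta$, the map $v\mapsto\int_0^t\mathcal J(v;\eta)\,ds$ is continuous on $X$, since it comes from a bounded trilinear form on $L^3(0,t;W^{1,3})$. Hence
$$
\Phi_q(v)=\sup\Big\{\int_0^T\mathcal J(v;\eta)\,dt:\ \eta\text{ smooth},\ \|\eta\|_{L^2(0,T;L^q)}\le1\Big\}
$$
is lower semicontinuous on $X$. Our assumption on $q$ gives $H^1\subset L^{2q/(q-2)}$. By (3) and Hölder's inequality,
$$
\Phi_q(u_\varepsilon)\le\sup_t\|u_\varepsilon(t)\|_{2q/(q-2)}\,\|u_\varepsilon\nabla\Delta u_\varepsilon\|_{L^2(Q)}\lesssim Z_\varepsilon .
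$$
By (P), $\Phi_q(u)<\infty$ almost surely. Duality yields a unique $J\in L^2(0,T;L^{q'})$, of norm $\Phi_q(u)$, that satisfies the identity in (a) for smooth $\eta$. By uniqueness, $J$ does not depend on $q$. The second bound in (c) follows from (P) and (13).

The identity extends to $\eta\in L^\infty(0,T;W^{2,\infty})$ by mollification and dominated convergence. If $\eta$ is smooth and supported in $(0,t)\times\mathbb T^d$, it shows that $\int_QJ\cdot\eta$ is $\mathcal F_t$-measurable. Such $\eta$ are dense in $L^2(0,t;L^q)$, the dual of the separable space $L^2(0,t;L^{q'})$. So $J|_{[0,t]}$ is $\mathcal F_t$-measurable, which completes (a).

**Regularity.** Let $\beta=\alpha+1$, $\gamma=(\alpha+3)/4$ and $w_\varepsilon=\rho(u_\varepsilon)^\gamma$. By (7), $|w_\varepsilon-(u_\varepsilon^+)^\gamma|\le\varepsilon^\gamma$. Hence $w_\varepsilon\to u^\gamma$ in law in $L^4(Q)$. The functional
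$$
\Psi(w)=\int_Q\Big(|D^2(w^2)|^2+|\nabla w|^4\Big)
$$
is lower semicontinuous on $L^4(Q)$, where $\Psi(w)=\infty$ if the distributional derivatives lack the indicated integrability. The chain rule and (7) give $\Psi(w_\varepsilon)\lesssim Y_{\beta,\varepsilon}$. By (12) and (P), $\Psi(u^\gamma)<\infty$ almost surely. This is (d).

**The equation.** Fix $t\in(0,T]$ and a trigonometric polynomial $\varphi$. Put $g_l(f)=\langle L_lf,\varphi\rangle=-\langle f,\sigma_l\cdot\nabla\varphi\rangle$, and define a continuous functional on $X$ by
$$
\mathcal M(v)=\langle v(t)-v(0),\varphi\rangle-\int_0^t\Big(\mathcal J(v;\nabla\varphi)+\frac12\sum_l\big\langle v,(\sigma_l\cdot\nabla)^2\varphi\big\rangle\Big)ds .
$$
For $v=u_\varepsilon$ or $v=u$, let $\mathcal I(v)=\sum_l\int_0^tg_l(v)\,dW^l$. In view of (a), we must show that $\mathcal M(u)=\mathcal I(u)$.

Once $\varphi\in V$, testing (6) with $\varphi$ and using (3) gives
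$$
\mathcal M(u_\varepsilon)-\mathcal I(u_\varepsilon)=\int_0^t\Big(\varepsilon^2\langle\nabla\Delta u_\varepsilon,\nabla\varphi\rangle+K\Big\langle u_\varepsilon^--\int u_\varepsilon^-,\varphi\Big\rangle\Big)ds.\tag{14}
$$
The right side is bounded in absolute value by $C_\varphi(\varepsilon Z_\varepsilon^{1/2}+\Pi_\varepsilon)$, so it tends to zero in probability.

With $t_j=jt/k$, the Riemann sums
$$
S_k(v,W)=\sum_{l=1}^k\sum_{j=0}^{k-1}g_l(v(t_j))\big(W^l_{t_{j+1}}-W^l_{t_j}\big)
$$
are continuous functions of $(v,W)$. For $v=u_\varepsilon$ or $v=u$, the difference $\mathcal I(v)-S_k(v,W)$ is a stochastic integral with quadratic variation at most
$$
\omega_k(v):=C_\varphi\Big(\sup_{|s-s'|\le t/k}\|v(s)-v(s')\|_2^2+\sup_s\|v(s)\|_2^2\sum_{l>k}\kappa_l\Big).
$$
Stopping when the quadratic variation reaches $\delta^3$ and applying Chebyshev's inequality gives
$$
\mathbb P\big(|\mathcal I(v)-S_k(v,W)|>\delta\big)\le\delta+\mathbb P\big(\omega_k(v)\ge\delta^3\big).
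$$
As $k\to\infty$, $\omega_k\to0$ uniformly on compact subsets of $X$. Therefore $S_k(u,W)\to\mathcal I(u)$ in probability. By Lemma 5, also $S_k(u_\varepsilon,W)\to\mathcal I(u_\varepsilon)$ in probability, uniformly in $\varepsilon$. Convergence in law and (14) now give
$$
\begin{aligned}
\mathbb E\big[1\wedge|\mathcal M(u)-S_k(u,W)|\big]
&=\lim_{\varepsilon\to0}\mathbb E\big[1\wedge|\mathcal M(u_\varepsilon)-S_k(u_\varepsilon,W)|\big]\\
&\le\sup_\varepsilon\mathbb E\big[1\wedge|\mathcal I(u_\varepsilon)-S_k(u_\varepsilon,W)|\big]\xrightarrow[k\to\infty]{}0 .
\end{aligned}
$$
Hence $\mathcal M(u)=\mathcal I(u)$ almost surely.

Finally, trigonometric polynomials are dense in $W^{1,q}$. Since $\langle L_l^2u,\varphi\rangle=-\langle L_lu,\sigma_l\cdot\nabla\varphi\rangle$, each term in (b) is continuous in probability as a function of $\varphi\in W^{1,q}$. So the identity in (b) holds almost surely for each $\varphi\in W^{1,q}$ and each $t$. Both sides are continuous in $t$, so it holds for all $t$ simultaneously. This proves (b) and completes the proof of Theorem 1. ∎
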